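\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\op}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\zb}{\bar z}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\Large Quantum integrability in a planar magnetic field:\\
a short derivation and one more system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short derivation is given of the B\'erub\'e--Winternitz classification of
planar magnetic Schr\"odinger operators with a first order integral of motion,
or a second order one of cartesian or polar type. The polar case is reduced to
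the constant term of one polynomial identity. The derivation shows that the
published list lacks one family, consisting of Pauli operators whose field is a
quadratic form raised to the power $-3/2$. It is also proved that a
superintegrable system of these types has constant field and constant
potential.
\end{abstract}

\section{Introduction}

The aim of this article is to give a short and complete proof of the
classification due to B\'erub\'e and Winternitz~\cite{BW}. It concerns the
Hamiltonian
\begin{equation}\label{H}
H=\tfrac12(\pi_1^2+\pi_2^2)+W(x,y),\qquad
\pi_1=-i\hbar\partial_x+A(x,y),\quad \pi_2=-i\hbar\partial_y+B(x,y),
\end{equation}
with magnetic field $\Omega=A_y-B_x\not\equiv0$, and its integrals of motion.
By these we mean Hermitian differential operators $X$ of order at most two with
\begin{equation}
[H,X]=0 .
\end{equation}

When there is no field, a second order integral leads to separation of
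variables, and the superintegrable systems have long been known~\cite{Fris}.
Classical systems with a field were studied by Dorizzi, Grammaticos, Ramani and
Winternitz~\cite{DGRW}, who solved the cartesian case, and by McSween and
Winternitz~\cite{MW}, who treated the polar one.

The quantum problem was taken up in~\cite{BW}. That article lists the systems
with a first order, cartesian or polar integral, and concludes that they are
superintegrable only when $\Omega$ and $W$ are constant. For the polar list and
for superintegrability it reports the outcome of long case analyses that it
does not print. The polar problem reappears within the cylindrical one, both
classical~\cite{FSW} and quantum~\cite{KS}, and~\cite{KS} arrives at the same
planar list. Recent work on classical parabolic integrals~\cite{EM} relies
on~\cite{BW} for the cartesian and polar cases.

Two observations replace the case analyses. In the polar problem, the unknown
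function of the angle can itself serve as a coordinate. A few differentiations
then give a polynomial identity, and its constant term is an elementary
differential equation. For superintegrability, a second integral forces a
nonconstant field to have a pole of an order that the first integral does not
allow. No computer algebra is needed.

All the systems of~\cite{BW} are recovered, but the polar list given there is
not complete. For any nondegenerate quadratic form $q(x,y)$, the Hamiltonian
with
\begin{equation}\label{new}
\Omega=\mathrm{const}\cdot q^{-3/2},\qquad W=\pm\tfrac12\hbar\,\Omega
\end{equation}
also has a polar integral. This family is absent from~\cite{BW} and~\cite{KS},
and we have not found it elsewhere. What we prove is therefore the
classification with~\eqref{new} added. The statement on superintegrability
needs no change.

Some of the tools are borrowed. The determining equations are those
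of~\cite{DGRW,BW}, and are rederived here. A complex coordinate and a potential
for the linear terms of the integral are familiar from the classical problem,
see~\cite{PR}. The argument of Section~4.1 is essentially that of~\cite{DGRW}.
The linear condition~\eqref{L} on the field, and the Jacobian condition in
Lemma~\ref{const}, are also used in~\cite{EM}.

Section 2 contains the determining equations. Section 3 deals with first order
integrals and Section 4 with cartesian ones. The polar systems are found in
Section 5, and their superintegrability is settled in Section 6. Together,
Theorems~\ref{T1}--\ref{T4} make up the classification. Section 7 draws some
conclusions.

\section{Formulation of the problem}

All functions are smooth on a simply connected domain. A statement holds
\emph{locally} if it holds near each point of a dense open subset of
$\{\Omega\ne0\}$. In proving such statements we shrink the domain freely, so
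that each function we meet vanishes either identically or nowhere. We write
\[
z=x+iy=re^{i\phi},\qquad J(w_1,w_2)=(-w_2,w_1),\qquad \{u,v\}=u_xv_y-u_yv_x .
\]

\subsection{The leading terms}

Let $\circ$ denote the symmetrized product, of operators or of vectors. For a
vector field $w$ and a symmetric matrix field $T$ put $\op w=w_j\circ\pi_j$ and
$\op T=\pi_iT_{ij}\pi_j$. A Hermitian operator of order at most two has the form
\begin{equation}
X=\op G+\op k+m
\end{equation}
with real $G$, $k$, $m$. The third order terms of $[H,X]$ vanish exactly when
\begin{equation}\label{kill}
G_{11,x}=G_{22,y}=G_{11,y}+2G_{12,x}=G_{22,x}+2G_{12,y}=0 .
\end{equation}
The solutions are the linear combinations of matrices $\xi\xi^{T}$, where
$\xi=\omega(-y,x)+\mathrm{const}$ is a Killing field. We describe them by
\begin{equation}
\sigma=G_{11}-G_{22}+2iG_{12}=\alpha z^2+\beta z+\gamma,\qquad
\theta=G_{11}+G_{22},\qquad I=\im\sigma .
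\end{equation}
Here $\alpha$ is real, $\beta$ and $\gamma$ are complex, and
$\theta_x+i\theta_y=-\sigma'$. The function $I$ is affine in each of $x$ and
$y$ separately. If $\sigma=0$, then $X$ is a multiple of $H$ plus an operator
of order at most one.

An integral is \emph{cartesian} if $\sigma$ is a nonzero constant, and
\emph{polar} if $\sigma=\alpha(z-z_0)^2\neq0$. After a Euclidean motion, a
rescaling and the addition of a multiple of $H$, its leading term is
$\frac12\pi_1^2$ or $(x\pi_2-y\pi_1)^2$, respectively. Two second order
integrals are called \emph{independent} if their polynomials $\sigma$ are
linearly independent over $\mathbb R$.

\subsection{The determining equations}

Let $\D=\frac i\hbar[H,\,\cdot\,]$. Take a function $u$, a constant vector $e$
and vector fields $w,\xi$ with $\Div\xi=0$. From $[\pi_1,\pi_2]=i\hbar\Omega$
and $\op w=w\cdot\pi-\frac{i\hbar}2\Div w$ one has
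\begin{gather*}
\D u=\op{\nabla u},\qquad \D\op e=\op{\Omega Je}-e\cdot\nabla W,\\
u\circ\op w=\op{uw},\qquad
\op\xi\circ\op w=\op{\xi\circ w}-\tfrac{\hbar^2}4\,\xi\cdot\nabla\Div w .
\end{gather*}
Since $\D$ is a derivation, it follows that
\begin{equation}\label{Dk}
\D\op k=\op S-\tfrac{\hbar^2}4\partial_i\partial_jS_{ij}+\op{\Omega Jk}
-k\cdot\nabla W,\qquad S_{ij}=\tfrac12(\partial_ik_j+\partial_jk_i).
\end{equation}
Now let $\xi$ be a Killing field and $G=\xi\xi^T$. Then $\op G=\op\xi^2$, and so
$\D\op G=2\op\xi\circ(\op{\Omega J\xi}-\xi\cdot\nabla W)$. The matrix
$T=2\xi\circ\Omega J\xi=\Omega(JG-GJ)$ satisfies
\[
\partial_i\partial_jT_{ij}=2\xi\cdot\nabla\Div(\Omega J\xi)-2\omega\,\xi\cdot\nabla\Omega,
\qquad\text{and}\qquad 2\omega\,\xi\cdot\nabla\Omega=\{\theta,\Omega\}.
\]
Hence
\begin{equation}\label{DG}
\D\op G=\op T-\tfrac{\hbar^2}4\partial_i\partial_jT_{ij}-2\op{G\nabla W}
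-\tfrac{\hbar^2}4\{\theta,\Omega\}.
\end{equation}
By linearity this holds for every solution $G$ of~\eqref{kill}.

The second order part of $\D X=0$ is $S+T=0$. Its trace says that
$k=J\nabla\psi$ for some function $\psi$. The rest says that
$\Hess\psi+2\Omega G$ commutes with $J$, i.e.\ is a multiple of the identity.
Adding the first and zero order parts, we see that $X$ is an integral if and
only if
\begin{gather}
2\psi_{\zb\zb}=-\Omega\sigma,\quad\text{that is,}\quad
\psi_{xy}=-\Omega I,\quad \psi_{xx}-\psi_{yy}=-2\Omega\re\sigma,\label{D1}\\
\nabla m=2G\nabla W+\Omega\nabla\psi,\label{D2}\\
\{\psi,W\}+\tfrac{\hbar^2}4\{\theta,\Omega\}=0 .\label{D3}
\end{gather}
An integral is thus specified by $G$ and $\psi$, and $m$ follows by a
quadrature. As $\psi_{zz\zb\zb}$ is real, \eqref{D1} implies
\begin{equation}\label{L}
\im\,(\Omega\sigma)_{zz}=0 .
\end{equation}
Setting $\hbar=0$ in~\eqref{D3} gives the classical problem, and the arguments
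below apply to it as well.

\section{First order integrability and superintegrability}

\subsection{Integrability}

For $G=0$, eq.~\eqref{D1} says that $k$ is a Killing field. Eq.~\eqref{D2} is
solvable exactly when $k\cdot\nabla\Omega=0$, and~\eqref{D3} reads
$k\cdot\nabla W=0$. Two linearly independent Killing fields are transversal on
a dense set. This gives the first result.

\begin{theorem}\label{T1}
A first order integral $Y$ exists if and only if $\Omega$ and $W$ are
annihilated by a common nonzero Killing field. Up to a Euclidean motion, they
are then locally arbitrary functions of $x$ alone, or of $r$ alone. Two such
integrals with linearly independent leading terms exist if and only if $\Omega$
and $W$ are constant. In that case there are three, and every second order
integral is a polynomial in them.
\end{theorem}

The last assertion follows by subtracting a combination of squares of first
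order integrals that has the same matrix $G$. Note that $Y^2$ is cartesian for
a translation and polar for a rotation.

\subsection{Superintegrability}

We next dispose of constant fields, and of systems with a first order integral.

\begin{lemma}\label{const}
If $\Omega$ is a nonzero constant and two independent second order integrals
exist, then $W$ is constant.
\end{lemma}

\begin{proof}
By taking linear combinations, arrange that $\sigma_1$ and $\sigma_2$ have
either different degrees, or leading coefficients that are independent over
$\mathbb R$. For each integral, \eqref{D1} gives
\[
\psi=-\tfrac14\Omega\big(\alpha|z|^4+2\re(\beta z\zb^2+\gamma\zb^2)\big)
+\lambda|z|^2+\text{an affine function}.
\]
According as $\deg\sigma=2,1,0$, the top homogeneous part $p$ of $\psi$ is a
multiple of $z^2\zb^2$, a multiple of $z\zb\re(\beta\zb)$, or a quadratic form
not divisible by $z$.

Suppose $\nabla W\ne0$ somewhere. By~\eqref{D3} the polynomial
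$\{\psi_1,\psi_2\}$ vanishes, hence so does $\{p_1,p_2\}$. By Euler's identity,
$p_1^{\deg p_2}/p_2^{\deg p_1}$ is constant. So $p_1$ and $p_2$ have the same
linear factors. They are therefore of the same kind, and proportional. This
contradicts the choice of $\sigma_1$ and $\sigma_2$.
\end{proof}

\begin{lemma}\label{sym}
If a first order integral $Y$ and two independent second order integrals exist,
then $\Omega$ is constant.
\end{lemma}

\begin{proof}
Otherwise, we may work on an open set where $\Omega$ and $W$ are functions of
$\tau=x$ or of $\tau=r^2$, and $\Omega\,\Omega'\ne0$. Take an integral
independent of $Y^2$. Its function $\psi$ has the form
\begin{equation}\label{uv}
\psi=u(\tau)\,\theta+v(\tau).
\end{equation}
Indeed, if $W'\ne0$ this follows from~\eqref{D3}, with
$u=-\hbar^2\Omega'/(4W')$. If $W'\equiv0$, then~\eqref{D2} gives
$\{\Omega,\psi\}=0$, and we take $u=0$.

\emph{Case 1: $\tau=r^2$.} After subtracting a multiple of $Y^2$ we have
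$\sigma=\beta z+\gamma\ne0$ and $\theta=-\re(\beta\zb)$, up to a constant that
goes into $v$. Eq.~\eqref{D1} becomes
\[
u''\bar\beta z^3-2v''z^2+(\tau u''+2u')\beta z=\Omega\,(\beta z+\gamma).
\]
The functions $1,z,z^2,z^3$ are linearly independent on any arc of a circle
$|z|=\mathrm{const}$. Thus $\gamma=0$, $\beta\neq0$, $u''=0$ and $\Omega=2u'$.
So $\Omega'=0$, a contradiction.

\emph{Case 2: $\tau=x$.} Here $I\not\equiv0$ and $\psi_y=u\theta_y=-uI_x$. The
first real equation in~\eqref{D1} is $u'I_x=\Omega I$. So $u\not\equiv0$, and
$I/I_x$ does not depend on $y$. After a translation, $I=xI_x$ and $u'=x\Omega$.
The $y$-derivative of the second real equation is $u''=-2\Omega$. Therefore
\[
\Omega=c\,x^{-3},\qquad u=c_0-c\,x^{-1},\qquad c\ne0 .
\]
The compatibility condition of~\eqref{D2} is
$(IW')_x+2I_xW'+\Omega'\psi_y=0$, or
\[
xW''+3W'=u\,\Omega',\qquad\text{where } W'=-\hbar^2\Omega'/(4u).
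\]
Both sides are rational functions. At $x=0$ the left side has a pole of order
at most three, and the right side one of order five. This is impossible.
\end{proof}

\section{Cartesian integrability and superintegrability}

\subsection{Integrability}

Take $G=\mathrm{diag}(\frac12,0)$. Eq.~\eqref{D1} gives
\begin{equation}\label{cart1}
\psi=g(y)-f(x),\qquad \Omega=f''+g'',
\end{equation}
and~\eqref{D3} reduces to $\{\psi,W\}=0$, so that $W=F(\psi)$ locally. If $f$
or $g$ is constant, then $\Omega$ and $W$ depend on one cartesian coordinate
only. Otherwise we divide the compatibility condition
$W_{xy}=g'f'''+f'g'''$ of~\eqref{D2} by $f'g'$:
\begin{equation}\label{pex}
F''(g-f)=-\frac{f'''}{f'}-\frac{g'''}{g'} .
\end{equation}
Differentiation in $x$ shows that $F'''(g-f)$ is a function of $x$ alone, and
differentiation in $y$ that it is a function of $y$ alone. Call this constant
$2a$. Then $f'''/f'=2af+b$ and $g'''/g'=-2ag+d$, and integration yields
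\begin{equation}\label{cart2}
f''=af^2+bf+c,\qquad g''=-ag^2+dg+e,\qquad
W=\tfrac a3\psi^3-\tfrac{b+d}2\psi^2+\kappa\psi+W_0 ,
\end{equation}
with constants $a,b,c,d,e,\kappa,W_0$. Conversely, \eqref{cart1}
and~\eqref{cart2} imply~\eqref{D1}, \eqref{D3} and the solvability
of~\eqref{D2}.

\subsection{Superintegrability}

Suppose there is also an integral independent of the cartesian one. For it,
$I\not\equiv0$. If $\Omega$ is not constant, we pass to an open set where
$\Omega\ne0$ and $\nabla\Omega\ne0$. Lemma~\ref{sym} excludes the case of
constant $f$ or $g$, so~\eqref{cart2} holds. With $\Omega=f''+g''$,
condition~\eqref{L} reads
\begin{equation}
(If)_{xxxx}=(Ig)_{yyyy}.
\end{equation}
The right side is affine in $x$. Fixing a generic $y$, we find that $f$ is a
polynomial divided by a nonzero affine function. It cannot have a simple pole,
since in $f''=af^2+bf+c$ the left side would then have a triple pole and the
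right side at most a double one. So $f$ is a nonconstant polynomial. Comparing
degrees gives $a=b=0$, and $f''$ is constant. The same holds for $g''$, contrary
to $\nabla\Omega\ne0$. Thus $\Omega$ is constant, and Lemma~\ref{const} applies.

\begin{theorem}\label{T2}
Locally and up to a Euclidean motion, the systems with a cartesian integral are
those with $\Omega=\Omega(x)$, $W=W(x)$, and those given by~\eqref{cart1}
and~\eqref{cart2}. If a second, independent integral of any type exists, then
$\Omega$ and $W$ are constant on the whole domain.
\end{theorem}

\section{Polar integrability}

Now $\theta=r^2$, and $G=\mathrm{diag}(0,r^2)$ in the orthonormal polar frame.
The matrix $\Hess\psi+2\Omega G$ is a multiple of the identity when
$(\psi_\phi/r)_r=0$ and $\psi_{rr}-\psi_r/r-\psi_{\phi\phi}/r^2=2r^2\Omega$.
Hence
\begin{equation}\label{pol1}
\psi=rf(\phi)+\int R\,dr,\qquad \Omega=-\frac N{2r^3},\qquad N=f''+f+R-rR_r,
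\end{equation}
where $R$ depends on $r$ only. We are free to subtract a constant from $f$ and
add it to $R$. We call this a \emph{shift}. With $Q=f+R$, eqs.~\eqref{D2}
and~\eqref{D3} become
\begin{equation}\label{pol2}
m_r=Q\Omega,\qquad m_\phi=2r^2W_\phi+rf'\Omega,\qquad
QW_\phi-rf'W_r+\tfrac{\hbar^2}2r\Omega_\phi=0 .
\end{equation}
If $f$ is constant, then $\Omega=\Omega(r)$. Also $Q\not\equiv0$ because
$\Omega\ne0$, so that $W=W(r)$.

Assume from now on that $f'\ne0$, and use the coordinates
\begin{equation}
t=f(\phi),\qquad s=r^{-2}.
\end{equation}
Define $h$ by $f''+f=h(t)$, and put $E=2s\partial_s=-r\partial_r$. Primes on $h$
denote $d/dt$, and dots on $R$ denote $d/ds$. We have $Q=t+R$ and
$N=h+(E+1)R$. In terms of the unknown $Z=8W_t/s$, the system~\eqref{pol2} is
\begin{equation}\label{grad}
4m_s=QN,\qquad 4m_t=Z-2sN,\qquad 16W_s=2\hbar^2h'-QZ,\qquad 8W_t=sZ .
\end{equation}
The whole problem is therefore equivalent to the two compatibility conditions
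\begin{gather}
Z_s=Qh'+3h+(E+3)(E+1)R,\label{A}\\
(E+3)Z+QZ_t=2\hbar^2h''.\label{B}
\end{gather}
Their $t$-derivatives are
\begin{gather}
Z_{st}=Qh''+4h',\label{At}\\
2sZ_{st}+4Z_t+QZ_{tt}=2\hbar^2h'''.\label{Bt}
\end{gather}
The $s$-derivative of~\eqref{B} is $(E+5)Z_s+\dot RZ_t+QZ_{st}=0$. Inserting
\eqref{A} and~\eqref{At}, we get
\begin{equation}\label{key}
\dot R\,(Z_t+2sh')+P+\zeta=0,
\end{equation}
where
\[
P=Q^2h''+9Qh'+15h,\qquad \zeta(s)=(E+5)(E+3)(E+1)R .
\]
There are three cases. Additive constants in $W$ are omitted.

\medskip\noindent
\emph{Case 1: $\dot R\equiv0$.}
Shift so that $R=0$. Then~\eqref{key} is the Euler equation
$t^2h''+9th'+15h=0$, and $h=c_1t^{-3}+c_2t^{-5}$. Eq.~\eqref{A} gives
$Z=-2c_2st^{-5}+n(t)$, and~\eqref{B} becomes $tn'+3n=2\hbar^2h''$. So
\[
n=-\hbar^2(12c_1t^{-5}+15c_2t^{-7})-16c_3t^{-3}.
\]
Integrating~\eqref{grad}, we obtain
\begin{equation}\label{S1}
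\begin{gathered}
\psi=rf,\qquad f''+f=\frac{c_1}{f^3}+\frac{c_2}{f^5},\qquad
\Omega=-\frac{c_1f^2+c_2}{2r^3f^5},\\
W=\frac{c_2}{16r^4f^4}+\frac{c_3}{r^2f^2}
+\hbar^2\,\frac{6c_1f^2+5c_2}{16r^2f^6}.
\end{gathered}
\end{equation}

\medskip\noindent
\emph{Case 2: $\dot R\ne0$, $h''\equiv0$.}
The $t$-derivative of~\eqref{key} is $\dot RZ_{tt}=-24h'$, so $Z_{ttt}=0$.
By~\eqref{At}, $Z_{stt}=0$. The $t$-derivative of~\eqref{Bt} now gives
$Z_{tt}=0$. Thus $h$ is constant, and a shift makes it zero, so that
$rf=C_1x+C_2y$. Eqs.~\eqref{At} and~\eqref{Bt} give $Z_t=0$, and~\eqref{key}
gives $\zeta=0$. Hence $R=3ar^5-br^3+3cr$. From~\eqref{A} and~\eqref{B} we find
$Z=-\frac23sZ_s=-16ar^3$, and then
\begin{equation}\label{S2}
\psi=C_1x+C_2y+\tfrac a2r^6-\tfrac b4r^4+\tfrac{3c}2r^2,\qquad
\Omega=6ar^2-b,\qquad W=-2a\psi .
\end{equation}

\medskip\noindent
\emph{Case 3: $\dot R\ne0$, $h''\ne0$.}
Divide~\eqref{key} by $\dot R$, differentiate in $s$ and use~\eqref{At}. With
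$\mu=\ddot R/\dot R^2$, the result is
\[
3(Qh''+5h')=\mu P+\text{a function of }s .
\]
Differentiate this once and twice in $t$:
\begin{align*}
3(Qh'''+6h'')&=\mu\,(Q^2h'''+11Qh''+24h'),\\
3(Qh''''+7h''')&=\mu\,(Q^2h''''+13Qh'''+35h'').
\end{align*}
Cross-multiplication removes $\mu$ and leaves, for each $t$, a polynomial
equation in $Q$. Since $\dot R\neq0$, it holds for $Q$ in an interval, and
therefore identically. Its constant term is
\begin{equation}
5h''^2=4h'h''',\qquad\text{that is,}\qquad (h'/h'')'=-\tfrac14 .
\end{equation}
After a shift, then, $h=c_1t^{-3}+h_0$ with $c_1\ne0$.

For this $h$ we have $P=15h_0+3c_1R(4R-t)t^{-5}$, and~\eqref{key}
and~\eqref{At} read
\[
Z_t=3c_1\Big(2s+\frac R{\dot R}\Big)t^{-4}-12c_1\frac{R^2}{\dot R}\,t^{-5}
-\frac{15h_0+\zeta}{\dot R},\qquad Z_{st}=12c_1Rt^{-5}.
\]
Comparing the terms in $t^{-4}$ gives $R/\dot R=-2(s-s_0)$ for a constant
$s_0$. Substitute both expressions into~\eqref{Bt}. The terms in $t^{-6}$ and
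$t^0$ give
\begin{equation}
(s-s_0)R^2=\hbar^2,\qquad \zeta=-15h_0 .
\end{equation}
So this case does not occur classically, and for $\hbar\neq0$ we have
$R=\epsilon\hbar(s-s_0)^{-1/2}$ with $\epsilon=\pm1$. If $s_0\ne0$, the term
$8s^3\dddot R$ of $\zeta$ has a singularity $(s-s_0)^{-7/2}$ that no other term
can cancel. Hence $s_0=0$, $R=\epsilon\hbar r$, $\zeta=0$ and $h_0=0$. Both
$Z_s$ and $Z_t$ are now known, and~\eqref{B} gives $Z=-6c_1sRt^{-4}$. Finally,
\eqref{grad} yields
\begin{equation}\label{S3}
\psi=rf+\tfrac12\epsilon\hbar r^2,\qquad f''+f=\frac{c_1}{f^3},\qquad
\Omega=-\frac{c_1}{2r^3f^3},\qquad W=-\tfrac12\epsilon\hbar\,\Omega .
\end{equation}

\medskip
In each of the three cases the function $Z$ found satisfies~\eqref{A}
and~\eqref{B}, so the integral does exist. (At isolated zeros of $f'$ the
equations hold by continuity.) We have proved the following.

\begin{theorem}\label{T3}
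Locally, up to a translation and an additive constant in $W$, the systems with
a polar integral are those with $\Omega=\Omega(r)$, $W=W(r)$, and the three
families~\eqref{S1}, \eqref{S2} and~\eqref{S3}.
\end{theorem}

The radial systems, \eqref{S1} and~\eqref{S2} form the list of~\cite{BW}. There
the equation for $f$ in~\eqref{S1} is written in the integrated form
$f'^2+f^2+c_1f^{-2}+\frac12c_2f^{-4}=\mathrm{const}$. Family~\eqref{S3} belongs
to the second case of Section 5 of~\cite{BW}, where $R$ is stated to be
constant.

As~\eqref{S3} corrects the literature, we check it directly. The solutions of
$f''+f=c_1f^{-3}$ are given by $(rf)^2=q(x,y)$, where $q$ is a quadratic form
with determinant $c_1$~\cite{Pinney}. Put $p=rf=\pm\sqrt q$, so that
$\Omega=-c_1/(2p^3)$, and let $L=x\pi_2-y\pi_1$. The claim is that
\begin{equation}
\begin{gathered}
H=\tfrac12(\pi_1-i\epsilon\pi_2)(\pi_1+i\epsilon\pi_2),\\
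X=L^2+\epsilon\hbar L+\op{J\nabla p}+\frac{c_1}{4q}-\epsilon\hbar r^2\Omega
\end{gathered}
\end{equation}
commute. Eq.~\eqref{D1} holds because $\Hess p=c_1p^{-3}G$. Eq.~\eqref{D2}
holds because $\Omega$ is homogeneous of degree $-3$, which gives
$G\nabla\Omega=r^2\nabla\Omega+\frac32\Omega\nabla r^2$. In~\eqref{D3} we have
$\{p,W\}=0$, and
$\{\frac12\epsilon\hbar r^2,W\}=-\frac{\hbar^2}4\{r^2,\Omega\}$ cancels the
quantum term.

Unless $q$ is a multiple of $r^2$, this field is neither radial nor polynomial.
The system is not of the form~\eqref{S1} either, since its potential is
homogeneous of degree $-3$.

\section{Polar superintegrability}

Suppose that a polar integral is accompanied by an independent one. Subtracting
a multiple of the first, we may take $\sigma=\beta z+\gamma\ne0$ for the second.
If $\beta=0$ it is cartesian, and Theorem~\ref{T2} shows that $\Omega$ and $W$
are constant. So let $\beta\neq0$, and rotate the axes to make $\beta$ real.

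Assume that $\Omega$ is not constant, and apply Theorem~\ref{T3} on an open set
where $\Omega\ne0$ and $\nabla\Omega\ne0$. The radial systems are excluded by
Lemma~\ref{sym}. For~\eqref{S2}, condition~\eqref{L} reads
$12a\beta\im\zb=0$, which forces $a=0$ and $\nabla\Omega=0$.

In the remaining families~\eqref{S1} and~\eqref{S3} we have
$\Omega=-\eta(\phi)/(2r^3)$, where
\begin{equation}\label{eta}
f''+f=\eta,\qquad f^5\eta=c_1f^2+c_2 ,
\end{equation}
with $c_2=0$ for~\eqref{S3}. The terms of~\eqref{L} containing $\beta$ and
$\gamma$ have different degrees in $r$, so they vanish separately. Since
\[
(zr^{-3}\eta)_{zz}=\tfrac14r^{-4}e^{-i\phi}(3\eta+4i\eta'-\eta''),
\]
the $\beta$ terms give $(\eta''-3\eta)\sin\phi+4\eta'\cos\phi=0$. The general
solution is
\begin{equation}
\eta=\frac{K_1+K_2(\phi-\sin\phi\cos\phi)}{\sin^3\phi},
\end{equation}
and $(K_1,K_2)\neq(0,0)$. Thus $\eta$ is analytic on a whole interval
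$j\pi<\phi<(j+1)\pi$. So is $f$, by the linear equation in~\eqref{eta}, and the
second relation in~\eqref{eta} persists there.

The numerator of $\eta$ cannot vanish at both ends of the interval. At one end
$\phi_0$ we therefore have $\eta\sim K(\phi-\phi_0)^{-3}$ with $K\ne0$. By
variation of constants, $f\sim\frac12K(\phi-\phi_0)^{-1}$. Then $f^5\eta$ grows
like $(\phi-\phi_0)^{-8}$, while $c_1f^2+c_2$ grows at most like
$(\phi-\phi_0)^{-2}$. This contradiction shows that $\Omega$ is constant. By
Lemma~\ref{const}, so is $W$.

\begin{theorem}\label{T4}
Let $\Omega\not\equiv0$, and let $H$ have an integral of first order, or of
cartesian or polar type. If $\Omega$ and $W$ are not both constant, then every
integral of order at most two is a polynomial in $H$ and one fixed integral. In
particular, the system is not superintegrable with integrals of these orders.
\end{theorem}

Indeed, there is a cartesian or polar integral $X$, where we take $X=Y^2$ if a
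first order integral $Y$ exists. By Theorem~\ref{T2} and the argument above,
no second order integral is independent of $X$. Every integral is thus a
combination of $H$, $X$ and an integral of order at most one. By
Theorem~\ref{T1}, the integrals are spanned by $1,H,X$ or by $1,H,Y,Y^2$.

\section{Conclusions}

The classification of~\cite{BW} has been derived from the three
equations~\eqref{D1}--\eqref{D3}, with one correction. Three points may be
noted.

1. First order and cartesian integrability impose the same conditions in
classical and quantum mechanics. Polar integrability does not.

2. The polar potentials depend on $\hbar$ in two different ways. In~\eqref{S1}
the correction is of order $\hbar^2$. In~\eqref{S3} it is of order $\hbar$, and
$H$ is a component of the Pauli operator. Both families contain the same
classical system in the limit, with $\Omega\propto q^{-3/2}$ and $W=0$.
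Integrable operators of this factorized form are known on curved
surfaces~\cite{FV}.

3. The added family gives no new superintegrable system with integrals of order
at most two.

Systems whose second order integrals are all of parabolic or elliptic type are
not covered here, nor in~\cite{BW}. Partial classical results on their
superintegrability are given in~\cite{EM}. In view of~\eqref{S3}, a quantum
study of these cases should allow for terms linear in $\hbar$.

\end{document}
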